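# Computing the Core for Public Goods: A Dichotomy between Complements and Substitutes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The core is a standard fairness requirement for dividing a budget among divisible public goods. It is non-empty for all concave utilities. Efficient algorithms that approximate it to any desired accuracy were known for homogeneous utilities, through Nash welfare, and for separable utilities with funding caps, through the convex program of Kroer and Peters. We show that the separable case extends exactly as far as the goods are complements.

For complements, meaning supermodular concave utilities, we give a convex program whose solutions yield core allocations, and an algorithm that finds an $\varepsilon$-core allocation in time polynomial in the input and $1/\varepsilon$. For linear utilities, our program is the dual of the Kroer–Peters program.

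For substitutes, we show that admitting any single piecewise-linear concave function that is not supermodular, alongside the separable ones, makes the problem PPAD-hard. This gives a complete dichotomy for the utility classes generated in this way. Finally, for arbitrary concave utilities, we improve the best known polynomial-time approximation of the core from $e/(e-1)$ to $4/3+\varepsilon$.

## 1 Introduction

A community has a budget to divide among $m$ public goods, and each of its $n$ members is entitled to a share of that budget. An allocation is in the *core* if no group can take its shares and fund an alternative that all its members prefer. Foley (1970) proved that Lindahl equilibria exist and lie in the core. His proof uses a fixed-point theorem, and Fain, Goel, and Munagala (2016) asked when such outcomes can be computed efficiently.

Two positive answers are known. If utilities are homogeneous and spending is uncapped, maximizing Nash welfare gives a core allocation (Fain et al., 2016). If utilities are linear and goods have funding caps, Nash welfare fails, but Kroer and Peters (2026) found a convex program that works. It also gives core allocations for separable piecewise-linear concave (SPLC) utilities. They asked whether their program has versions for non-linear utilities, and whether caps can be placed on sets of goods.

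These questions matter because projects interact. A station is worth more when its bus line is funded, and a second swimming pool is worth less once the first exists. Separable utilities express neither effect. For general concave utilities, Pyne and Verma (2026) recently gave an $e/(e-1)$-approximation of the core and a hardness result. This left open which interactions are responsible for the hardness.

### 1.1 Contributions

We prove that complementarity is always tractable, and that every piecewise-linear form of substitutability is hard.

For supermodular concave utilities, we give a convex program for the core (Theorems 2 and 3) and a fully polynomial approximation scheme (Theorem 4). The allocation is a Nash bargaining solution whose disagreement point is an Aumann–Shapley value. Utilities need not be separable, homogeneous, or smooth. For example, the result covers arbitrary sums of Leontief, Cobb–Douglas, CES, and separable concave terms, with funding caps.

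Conversely, fix any piecewise-linear concave function $g$ that is not supermodular. If utilities may contain $g$ as a term, in addition to SPLC terms, then finding an $\varepsilon$-core allocation is PPAD-hard for inverse-polynomial $\varepsilon$ (Theorem 5). This already holds for $g(x_1,x_2)=\min\{x_1+x_2,1\}$, a joint cap on the useful funding of two goods. Together, the two results give our main result, the dichotomy in Theorem 1.

For arbitrary concave utilities, we show that the time average of a simple price dynamics is in the $(4/3+\varepsilon)$-approximate core (Theorem 6).

### 1.2 Related Work

**Computation.** The closest work is that of Kroer and Peters (2026). For linear utilities they obtain Lindahl prices and a running time polynomial in $\log(1/\varepsilon)$. Our algorithm covers a much larger class, but it returns a core allocation without linear prices and is polynomial in $1/\varepsilon$. Goel, Jiang, and Zhou (2026) interpret the Kroer–Peters program as Nash welfare with weights on the goods. Tao and Zheng (2025) relate Lindahl and Fisher equilibria by duality, and study dynamics for "total complements", a condition on demand that differs from supermodularity.

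**Approximation and hardness.** Nash welfare gives a 2-approximate core for concave utilities (Munagala et al., 2022). Pyne and Verma (2026) reach $e/(e-1)$ by repeated Nash bargaining. They also prove constant-factor hardness for specially constructed non-separable utilities, using the PCP-for-PPAD conjecture, of which a proof has been announced. Our hardness result concerns smaller errors, but applies to every non-supermodular function and needs no such conjecture. Its form is modeled on the results of Gul and Stacchetti (1999) and Chen, Paparas, and Yannakakis (2017) for private goods.

**Cooperative games.** We use the utility weights of Shapley (1969) and the diagonal value of Aumann and Shapley (1974). It is classical that such values lie in the core of a convex game with transferable utility (Shapley, 1971; Branzei, Dimitrov, and Tijs, 2003), and that they have potentials (Hart and Mas-Colell, 1989). Our contribution is a convex program for the *weights*, which are usually found by a fixed-point argument. Our reduction draws on replication (Debreu and Scarf, 1963) and the no-surplus condition (Ostroy, 1980).

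**Discrete models.** Becker, Greger, and Peters (2026) proved that approval-based committee elections have a non-empty core, and Skowron (2026) extended their method to additive utilities. We consider only divisible goods.

## 2 Setup

Let $M$ be a set of $m$ goods and $N$ a set of $n$ agents. Agent $i$ has a budget $B_i>0$. We write $B(S)=\sum_{i\in S}B_i$ and $B=B(N)$. Good $j$ has a cap $\mathrm{cap}_j\in[0,B]$, where a cap of $B$ is no restriction. Let $X=\prod_j[0,\mathrm{cap}_j]$ and $|x|=\sum_j x_j$. An *allocation* is an $x\in X$ with $|x|\le B$.

Each utility $u_i:X\to\mathbb R$ is continuous, concave, and non-decreasing, with $u_i(0)=0$. Let $U_i=\max_X u_i$ and $u(x)=(u_i(x))_{i\in N}$. For $\beta\in\mathbb R^N$, the vector $\beta_S$ agrees with $\beta$ on $S$ and is zero elsewhere. We write $t_+=\max\{t,0\}$.

### 2.1 The Core

**Definition 1 (Core).** An allocation $x$ is in the *$\varepsilon$-core* if there is no non-empty $S\subseteq N$ and $z\in X$ with $|z|\le B(S)$ such that $u_i(z)>u_i(x)+\varepsilon U_i$ for all $i\in S$. The *core* is the case $\varepsilon=0$, which is also called the weak core. The *$\alpha$-approximate core* is defined by using the condition $u_i(z)>\alpha u_i(x)$ instead.

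### 2.2 Complements and Substitutes

A function $f$ is *supermodular* if $f(x\vee y)+f(x\wedge y)\ge f(x)+f(y)$, where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. Equivalently, raising one coordinate never lowers the gain from raising another (Topkis, 1998). The following concave functions are supermodular, as are their non-negative combinations:

- all separable concave functions;
- Cobb–Douglas and CES functions;
- minima $\min_j f_j(x_j)$ of non-decreasing concave functions, such as Leontief utilities with satiation.

Let $\Gamma$ be a finite set of non-decreasing piecewise-linear concave functions with rational coefficients, each defined on a non-negative orthant. We think of $\Gamma$ as listing the permitted interactions between goods.

**Definition 2 ($\Gamma$-instance).** In a $\Gamma$-instance, each good $j$ has an existing stock $\omega_j\ge0$. Each utility is an explicitly given non-negative combination of terms of two kinds:

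- $f(x_j)$, where $f$ is any non-decreasing piecewise-linear concave function with $f(0)=0$;
- $g(\omega_J+x_J)-g(\omega_J)$, where $g\in\Gamma$ and $J$ is a tuple of distinct goods.

All data are rational. The problem $\mathrm{Core}(\Gamma)$ is to find an $\varepsilon$-core allocation, given a $\Gamma$-instance and $1/\varepsilon$ in unary.

The case $\Gamma=\emptyset$ is the SPLC setting of Kroer and Peters.

**Theorem 1 (Dichotomy).** *If every function in $\Gamma$ is supermodular, then $\mathrm{Core}(\Gamma)$ can be solved in polynomial time. Otherwise it is PPAD-hard, even when all agents have equal budgets.*

The first part follows from Theorem 4 and the second from Theorem 5.

## 3 Convex Optimization Background

We use three standard facts.

**Subgradients.** If $W$ is the maximum of a compact family of affine functions, then $\partial W(\beta)$ is the convex hull of the gradients of the functions attaining the maximum at $\beta$.

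**Ellipsoid method.** Suppose a concave function on a $k$-dimensional box takes values in $[-L,L]$ and can be evaluated to any requested precision. Then it can be maximized up to additive error $\eta$ in oracle time polynomial in $k$, $\log(L/\eta)$, and the encoding of the box (Grötschel, Lovász, and Schrijver, 1988, Section 4.3).

**Multiplicative weights.** Suppose vectors $P^1,\dots,P^T\in[0,L]^m$ are revealed online. One can choose each probability vector $w^t$ before seeing $P^t$ so that, for $T=O(L^2\log(2m)/\varepsilon^2)$, we have $\frac1T\sum_tP^t_j\le\frac1T\sum_t\langle P^t,w^t\rangle+\varepsilon$ for every $j$ (Arora, Hazan, and Kale, 2012).

## 4 Complementary Public Goods

Throughout this section, all utilities are supermodular.

### 4.1 The Surplus Function

Suppose a unit of utility for agent $i$ is worth $\beta_i$ units of money. The largest attainable surplus is then
$$W(\beta)=\max_{x\in X}\ \langle\beta,u(x)\rangle-|x|.$$
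This function is convex and non-negative, with $W(0)=0$ and $|W(\beta)-W(\beta')|\le\sum_iU_i|\beta_i-\beta'_i|$. The next lemma is an instance of the preservation of supermodularity under maximization (Topkis, 1998).

**Lemma 1.** *$W$ is supermodular on $\mathbb R^N_{\ge0}$. In particular, for $\beta\ge0$, $S\subseteq N$, and $0\le s\le t$,*
$$W(t\beta)-W(s\beta_S+t\beta_{N\setminus S})\ \ge\ W(t\beta_S)-W(s\beta_S).\tag{1}$$

*Proof.* Let $x,x'$ be maximizers for $\beta,\beta'$. If $\beta_i\ge\beta'_i$, then supermodularity and monotonicity give
$$\beta_iu_i(x\vee x')+\beta'_iu_i(x\wedge x')\ge\beta'_i\big(u_i(x)+u_i(x')\big)+(\beta_i-\beta'_i)u_i(x)=\beta_iu_i(x)+\beta'_iu_i(x').$$
The case $\beta_i<\beta_i'$ is symmetric. Summing over $i$ and using $|x\vee x'|+|x\wedge x'|=|x|+|x'|$ gives $W(\beta\vee\beta')+W(\beta\wedge\beta')\ge W(\beta)+W(\beta')$. For (1), apply this to $t\beta_S$ and $s\beta_S+t\beta_{N\setminus S}$. ∎

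### 4.2 A New Convex Program

Define the convex function
$$\Phi(\beta)=\int_0^1W(t\beta)\,\frac{dt}{t}.$$
The integral is finite because $W$ is Lipschitz and $W(0)=0$. For a parameter $\Theta>0$, our program is
$$\min_{\beta\in(0,\Theta]^N}\quad G(\beta)=W(\beta)-\Phi(\beta)-\sum_{i\in N}B_i\log\beta_i.\tag{2}$$

To interpret it, let $x(t)$ be the efficient outcome at weights $t\beta$. In the smooth case, $d=\nabla\Phi(\beta)=\int_0^1u(x(t))\,dt$, and $\beta_id_i$ is agent $i$'s Aumann–Shapley share of the surplus. The agent keeps this share and pays the rest of her benefit, which is $\beta_i(u_i(x(1))-d_i)$. The first-order conditions of (2) say that she pays exactly $B_i$. The bound $\Theta$ handles agents who are satiated before their budget runs out.

Although $G$ contains a difference of convex functions, a change of variables makes it convex.

**Theorem 2 (Convexity).** *$G$ is a convex function of $\lambda=(\log\beta_i)_{i\in N}$.*

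*Proof.* It suffices to treat $F=W-\Phi$. Suppose first that $W$ is smooth. Then $\nabla\Phi(\beta)=\int_0^1\nabla W(t\beta)\,dt$ and $\nabla^2\Phi(\beta)=\int_0^1t\,\nabla^2W(t\beta)\,dt$. Integration by parts gives
$$\nabla F(\beta)=\nabla W(\beta)-\int_0^1\nabla W(t\beta)\,dt=\int_0^1t\,\nabla^2W(t\beta)\beta\,dt=\nabla^2\Phi(\beta)\beta.$$
Let $D=\operatorname{diag}(\beta)$ and $A=D\nabla^2\Phi(\beta)D$. The Hessian of $F$ with respect to $\lambda$ is
$$D\nabla^2F\,D+\operatorname{diag}(D\nabla F)=D\nabla^2W\,D+\big(\operatorname{diag}(A\mathbf 1)-A\big).$$
The first term is positive semidefinite because $W$ is convex. The second has the quadratic form $\zeta\mapsto\sum_{i<k}A_{ik}(\zeta_i-\zeta_k)^2$. By Lemma 1, the off-diagonal entries of $\nabla^2W$, and hence those of $A$, are non-negative. So the second term is positive semidefinite too.

In general, let $Y$ be a random vector with a smooth density supported on $[0,1]^N$, and put $W_\eta(\beta)=\mathbb E[W(\beta+\eta Y)-W(\eta Y)]$. This function is smooth, convex, supermodular on $\mathbb R^N_{\ge0}$, and zero at $0$. It has the same Lipschitz bound as $W$ and tends to $W$ as $\eta\to0$. By dominated convergence, the corresponding functions $F_\eta$ tend to $F$. Convexity passes to the limit. ∎

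**Example 1 (Linear utilities).** Let $u_i(x)=\sum_jv_{ij}x_j$ and $\sigma_j=\sum_i\beta_iv_{ij}$. Then $W(\beta)=\sum_j\mathrm{cap}_j(\sigma_j-1)_+$, and integrating gives
$$G(\beta)=\sum_j\mathrm{cap}_j(\log\sigma_j)_+-\sum_iB_i\log\beta_i.$$
The Kroer–Peters program maximizes $\sum_{ij}b_{ij}\log(v_{ij}x_j/b_{ij})$ subject to $\sum_jb_{ij}\le B_i$ and $x_j=\sum_ib_{ij}\le\mathrm{cap}_j$. Giving the budget constraints multipliers $-\log\beta_i\ge0$ and maximizing over $b\ge0$ yields exactly $G$. So for $\Theta=1$, program (2) is its Lagrangian dual.

### 4.3 The Convex Program Computes a Core Allocation

We first show that the Aumann–Shapley shares give each coalition at least the surplus it could create alone.

**Lemma 2.** *Let $\beta>0$ and $d\in\partial\Phi(\beta)$. Then $\langle d,\beta\rangle=W(\beta)$, and $\langle d,\beta_S\rangle\ge W(\beta_S)$ for all $S\subseteq N$.*

*Proof.* The function $s\mapsto\Phi(s\beta)=\int_0^sW(t\beta)\,dt/t$ has derivative $W(\beta)$ at $s=1$, and $\langle d,\beta\rangle$ is a subgradient there. This proves the equality. For $h\in(0,1)$, integrating (1) with $s=(1-h)t$ gives
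$$h\langle d,\beta_S\rangle\ge\Phi(\beta)-\Phi(\beta-h\beta_S)\ge\Phi(\beta_S)-\Phi((1-h)\beta_S)=\int_{1-h}^1W(t\beta_S)\,\frac{dt}t.$$
Divide by $h$ and let $h\to0$. ∎

Replacing $\Phi$ by a linear function gives the strictly convex function
$$H_d(\beta)=W(\beta)-\langle d,\beta\rangle-\sum_iB_i\log\beta_i.$$

**Lemma 3 (Bargaining step).** *Let $\beta$ minimize $H_d$ over $(0,\Theta]^N$. Then there are a maximizer $x$ for $W(\beta)$ and a vector $s\ge0$, with $s_i=0$ unless $\beta_i=\Theta$, such that*
$$\beta_i(u_i(x)-d_i)+s_i=B_i\quad\text{for all }i,\qquad |x|+\sum_is_i=B+\langle d,\beta\rangle-W(\beta).\tag{3}$$

*Proof.* The optimality conditions give $\bar u\in\partial W(\beta)$ and such a vector $s$ with $\beta_i(\bar u_i-d_i)+s_i=B_i$. Write $\bar u=\sum_k\theta_ku(x^k)$ as a convex combination, where the $x^k$ are maximizers for $W(\beta)$. Let $x=\sum_k\theta_kx^k$. Then $\langle\beta,\bar u\rangle-|x|=W(\beta)$, and $u(x)\ge\bar u$ by concavity. Since $\beta>0$, the definition of $W$ forces $u(x)=\bar u$. Summing the first equation over $i$ gives the second. ∎

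**Theorem 3 (Optimal solutions give core allocations).** *Program (2) has an optimal solution. For every optimal $\beta$, some maximizer $x$ for $W(\beta)$ is an allocation at which no coalition can raise the utility of all its members by more than $B/\Theta$. If $\beta_i<\Theta$ for all $i$, then $x$ is in the core.*

*Proof.* Convexity gives $W(t\beta)\le tW(\beta)$ for $t\le1$, so $W-\Phi\ge0$. Hence $G\to\infty$ as any $\beta_i\to0$, and the minimum is attained.

Let $\beta$ be optimal and $d\in\partial\Phi(\beta)$. For all feasible $\beta'$, we have $H_d(\beta')-H_d(\beta)\ge G(\beta')-G(\beta)\ge0$. So Lemma 3 applies and gives $x$ and $s$. By Lemma 2, $|x|+\sum_is_i=B$. Thus $x$ is an allocation, and $s_i\le\beta_iB/\Theta$ for all $i$.

Let $S$ be non-empty and let $z\in X$ satisfy $|z|\le B(S)$. By Lemma 2 and (3),
$$\sum_{i\in S}\beta_iu_i(z)\le W(\beta_S)+B(S)\le\sum_{i\in S}(\beta_id_i+B_i)=\sum_{i\in S}(\beta_iu_i(x)+s_i).$$
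So some $i\in S$ has $u_i(z)\le u_i(x)+s_i/\beta_i\le u_i(x)+B/\Theta$. If all $\beta_i<\Theta$, then $s=0$. ∎

As $\Theta\to\infty$, every limit point of these allocations is in the core. When $s=0$, equation (3) says that $x$ maximizes $\sum_iB_i\log(u_i(x)-d_i)$ among allocations. That is, $x$ is the Nash bargaining solution with disagreement point $d$.

### 4.4 Approximately Optimal Solutions

We do not know how to evaluate $\Phi$ to high precision efficiently. We therefore replace it by a finite sum and repeat the bargaining step. This is an instance of the concave–convex procedure (Yuille and Rangarajan, 2003).

Scale money so that $B=1$, and scale utilities so that $U_i=1$ unless $u_i\equiv0$. Agents with $u_i\equiv0$ belong to no blocking coalition.

**Theorem 4 (Computing an $\varepsilon$-core allocation).** *Given evaluation oracles for supermodular utilities scaled in this way, an $\varepsilon$-core allocation can be computed in time polynomial in the input size and $1/\varepsilon$.*

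*Proof.* Let $\varepsilon\in(0,1)$ and set
$$b=\frac{\varepsilon}{8n},\quad\Theta=\frac{16}\varepsilon,\quad K=\Big\lceil\frac{16n\Theta}\varepsilon\Big\rceil,\quad\Delta=\frac{\varepsilon b^2}{16},\quad\gamma=\frac{b\Delta^2}{6n\Theta^2}.$$
In this proof, $H_d$ and Lemma 3 use the enlarged budgets $B'_i=B_i+b$, whose sum is $1+\varepsilon/8$. Let $\Lambda=[b,\Theta]^N$ and $t_k=k/K$.

*The algorithm.* Start at $\beta=\mathbf 1$ and repeat the following steps.

1. For $k=1,\dots,K$, compute $y^k\in[0,1]^N$ such that
$$W(\beta')\ge W(t_k\beta)+\langle y^k,\beta'-t_k\beta\rangle-\gamma/K\quad\text{for all }\beta'\in[0,\Theta]^N.\tag{4}$$
To do so, find a $\gamma/(2K)$-optimal solution $x^k$ for $W(t_k\beta)$, and round $u(x^k)$ to precision $\gamma/(2Kn\Theta)$. Put $d=\frac1K\sum_ky^k$.
2. Approximately maximize over $X$ the concave function
$$\psi(x)=\min\Big\{1-|x|,\ \min_i\big(u_i(x)-d_i-B'_i/\beta_i\big)\Big\}.$$
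Either find $x$ with $\psi(x)\ge-\varepsilon/2$ and output $x/(1+\varepsilon/2)$, or conclude that $\max\psi<-\varepsilon/4$.
3. Replace $\beta$ by a point of $\Lambda$ that minimizes $H_d$ over $\Lambda$ up to error $\gamma$.

Each step takes polynomial time by the ellipsoid method, which also evaluates $W$ for step 3.

*Properties of $d$.* Let $\Phi_K(\beta)=\sum_{k=1}^KW(t_k\beta)/k$. We claim that, for all $S\subseteq N$ and $\beta'\in\Lambda$,
$$\langle d,\beta_S\rangle\ge W(\beta_S)-\gamma,\tag{5}$$
$$\langle d,\beta\rangle\le W(\beta)+\gamma+n\Theta/K,\tag{6}$$
$$\Phi_K(\beta')\ge\Phi_K(\beta)+\langle d,\beta'-\beta\rangle-\gamma.\tag{7}$$
For (5), apply (4) at $t_{k-1}\beta_S+t_k\beta_{N\setminus S}$ and then use (1). This gives $\langle y^k,\beta_S\rangle/K\ge W(t_k\beta_S)-W(t_{k-1}\beta_S)-\gamma/K$, which telescopes. For (6), apply (4) at $t_{k+1}\beta$ for $k<K$ and telescope, bounding the remaining term by $\langle y^K,\beta\rangle/K\le n\Theta/K$. For (7), apply (4) at $t_k\beta'$, divide by $k$, and sum.

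*Correctness.* Suppose step 2 outputs $\hat x$. Then $|\hat x|\le1$. By concavity, scaling down costs each agent at most $\varepsilon/2$, so $u_i(\hat x)\ge d_i+B'_i/\beta_i-\varepsilon$. Let $S$ be non-empty and let $z\in X$ satisfy $|z|\le B(S)$. By (5) and $\gamma\le b$,
$$\sum_{i\in S}\beta_iu_i(z)\le W(\beta_S)+B(S)\le\sum_{i\in S}(\beta_id_i+B'_i).$$
So some $i\in S$ has $u_i(z)\le u_i(\hat x)+\varepsilon$.

*Termination.* Let $\beta^+$ minimize $H_d$ over $(0,\Theta]^N$, and take $x^+,s$ from Lemma 3. Since $u_i(x^+)-d_i\le1$, equation (3) gives $\beta^+\in\Lambda$.

Suppose $H_d(\beta)-H_d(\beta^+)\le3\gamma$. The function $H_d$ is $(b/\Theta^2)$-strongly convex on $\Lambda$, so $\|\beta-\beta^+\|_1\le\Delta$. By (3) and (6),
$$|x^+|+\sum_is_i\le1+\frac\varepsilon8+\gamma+\frac{n\Theta}K+2\Delta\le1+\frac\varepsilon4.$$
Thus $s_i/\beta_i^+\le2/\Theta=\varepsilon/8$. Also $|B'_i/\beta_i^+-B'_i/\beta_i|\le2\Delta/b^2=\varepsilon/8$. By (3) again, $\psi(x^+)\ge-\varepsilon/4$, so step 2 produces an output.

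Therefore, in every round without output, step 3 lowers $H_d$ by more than $2\gamma$. By (7), it lowers $W-\Phi_K-\sum_iB'_i\log\beta_i$ by more than $\gamma$. Since $0\le W-\Phi_K\le n\Theta$, this function varies by at most $n\Theta+2\log(\Theta/b)$ on $\Lambda$. So the number of rounds is polynomial. ∎

## 5 Substitutable Public Goods

**Theorem 5 (Hardness).** *If $g$ is not supermodular, then $\mathrm{Core}(\{g\})$ is PPAD-hard, even with equal budgets.*

We reduce from the threshold games of Papadimitriou and Peng (2021). For a directed graph $(V,A)$ and $y\in[0,1]^V$, write $Y_v=\sum_{(v',v)\in A}y_{v'}$. Deligkas et al. (2024) show that it is PPAD-hard to find $y$ such that, for all $v$,
$$Y_v>\tfrac58\ \Rightarrow\ y_v\le\tfrac18,\qquad Y_v<\tfrac38\ \Rightarrow\ y_v\ge\tfrac78.\tag{8}$$
We may assume that every vertex has an outgoing arc. Vertices without one can be deleted repeatedly and given values afterwards.

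The main difficulty is that the core usually leaves much freedom in who pays for a shared good. We use substitutes to make every agent replaceable, which removes this freedom.

### 5.1 Every Substitute Contains a Joint Cap

**Lemma 4.** *If $g$ is not supermodular, then after reordering its arguments there are rational $\omega\ge0$, $c_1,c_2,\rho>0$, and $\ell_1,\ell_2\ge0$ such that, for all $\xi_1,\xi_2\in[0,1]$,*
$$g(\omega_1+c_1\xi_1,\ \omega_2+c_2\xi_2,\ \omega_3,\dots)-g(\omega)=\ell_1\xi_1+\ell_2\xi_2-\rho(\xi_1+\xi_2-1)_+.$$

*Proof.* Supermodularity can be checked two coordinates at a time. So we can fix all but two arguments, at rational values by continuity, to obtain a bivariate function $\bar g$ that is not supermodular. The quadrant splits into finitely many polygons on which $\bar g$ is affine.

Consider a vertical line that avoids all vertices and vertical edges. Whenever it crosses an edge going upwards, the gradient drops by a vector $a$ normal to the edge, and $a_2>0$ by concavity. If $a_1\le0$ at all such crossings, then $\partial_1\bar g$ is non-decreasing along almost every vertical line. Integrating would show that $\bar g$ is supermodular. Hence some edge has $a_1,a_2>0$.

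Take a rational point $y$ in the relative interior of this edge. For small $h$, we have $\bar g(y+h)=\bar g(y)+\langle\alpha,h\rangle-\langle a,h\rangle_+$ for some $\alpha\ge0$. Choose a small rational $\rho>0$, and set $c_j=\rho/a_j$, $\omega_j=y_j-c_j/2$, and $\ell_j=\alpha_jc_j$ for $j=1,2$. ∎

For $g=\min\{x_1+x_2,1\}$, we can take $\omega=0$ and all other parameters equal to 1.

### 5.2 The Construction

Let $\nu=\min\{c_1,c_2\}/2$. Fix a rational constant $\kappa_0\in(0,\nu/20]$ with $4\kappa_0\ell_j\le\rho\nu$ for $j=1,2$. Set
$$r=8|V|+40,\quad D=(r+2)|V|,\quad C=2(r+1)|A|,\quad\kappa=\kappa_0/D,\quad\delta=\kappa/\nu.$$
Let $R$ be the smallest prime with $R\ge20CD$ and $R\ge5\nu C|A|(2r+3)/\kappa$, and let $Z=4\nu DR$.

**Chains.** For each $v\in V$ there are $R$ *voters of type $v$*, indexed by $\mathbb Z_R$. For each arc $(v',v)$, each $p\in\mathbb Z_R$, and each $q\in\mathbb Z_R\setminus\{0\}$, we form a *chain*
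$$i_0-k_0-i_1-k_1-\cdots-i_r-k_r-i_{r+1}.$$
Here $i_t$ is the voter with index $p+tq$. The two *end voters* $i_0,i_{r+1}$ have type $v'$, and the $r$ *inner voters* have type $v$. The $k_t$ are new agents, called *brokers*, who occur in no other chain.

Since $R>r+1$ is prime, for a given arc and two given positions, each ordered pair of distinct indices occurs in exactly one chain. Thus a voter occupies each position open to her type $R-1$ times per arc, and lies in at most $DR$ chains. Moreover, for any agents $i\ne i'$, at most $C$ chains contain $i$ and have $i'$ as an end voter.

Each of the $2r+2$ links of a chain is a good, valued by the voter and the broker it joins. The links alternate between cap $c_1$ with stock $\omega_1$ and cap $c_2$ with stock $\omega_2$. Any further arguments of $g$ are filled by goods with cap 0 and stocks $\omega_3,\dots$.

We measure each link by the fraction $\xi$ of its cap that is funded. For an agent with two links, let their caps be $c,c'$, their levels $\xi,\xi'$, and $\sigma=\xi+\xi'$. The utilities from a chain are:

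| Agent | Utility from the chain |
|---|---|
| end voter | $\nu\xi$ |
| inner voter | $(\nu+2\kappa)\sigma-4\kappa(\sigma-1)_+$ |
| broker | $(c-\nu+\kappa)\xi+(c'-\nu+\kappa)\xi'-4\kappa(\sigma-1)_+$ |

Each of the last two is $4\kappa/\rho$ times the term in Lemma 4, plus linear terms. These linear terms have non-negative coefficients because $4\kappa\ell_j/\rho\le\nu$.

**Personal goods.** Each agent $i$ also has an uncapped good that only she values. Obtaining utility $w$ from it costs $e_i(w)$. For brokers, $e_i(w)=w$. For voters, $e_i$ is the convex function with $e_i(0)=0$ whose slope starts at 1 and rises by $\delta/R$ at each of the points $Z,Z+\kappa,\dots,Z+(R-1)\kappa$. An agent's utility is the sum of her personal utility and her chain utilities.

**Budgets.** Brokers have budget $3(c_1+c_2)$. Voters of type $v$ have budget
$$B_v=Z+(R-1)\big(\nu\operatorname{out}(v)+\nu r\operatorname{in}(v)+\kappa r/2\big)\le6\nu DR,$$
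where $\operatorname{out}$ and $\operatorname{in}$ denote degrees. Choose an inverse-polynomial $\varepsilon$ such that $\varepsilon':=\varepsilon\max_iU_i\le\nu/(2Rn)$.

This is a $\{g\}$-instance of polynomial size. All budgets are polynomially bounded integer multiples of a common unit. We can therefore equalize them by splitting agents into identical copies. Splitting only adds coalitions, so it suffices to analyze the original instance.

### 5.3 Core Allocations Solve the Threshold Game

Let $x^\circ$ be in the $\varepsilon$-core. By linear programming, compute an allocation $x$ that maximizes $\sum_iu_i(x)$ subject to $u(x)\ge u(x^\circ)$. Then $x$ is also in the $\varepsilon$-core.

We omit the redundant caps of the personal goods from this linear program. Personal utilities are then unbounded, so the budget constraint has a positive multiplier and $|x|=B$. Dividing by this multiplier, we obtain from the dual solution weights $\beta>0$ such that $x$ maximizes $\langle\beta,u(x)\rangle-|x|$. This maximization separates over the chains and the personal goods.

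Let $w_i$ be the personal utility of $i$ at $x$. Chain utilities total at most $3\nu DR$ for a voter and at most $c_1+c_2$ for a broker. Since no agent blocks alone by buying her personal good,
$$w_i\ge\nu C\ \text{ for voters},\qquad w_i\ge c_1+c_2\ \text{ for brokers}.\tag{9}$$
In particular $w_i>0$, so $\beta_i\in\partial e_i(w_i)$. Thus brokers have weight 1, and voters have weights in $[1,1+\delta]$.

Define the *price* of a chain as $P=\nu\max\{\beta_{i_0},\beta_{i_{r+1}}\}\in[\nu,\nu+\kappa]$, and its *gap* as $\nu|\beta_{i_0}-\beta_{i_{r+1}}|\le\kappa$. For a link with cap $c$ and level $\xi$, we *charge* $P\xi$ to its voter and $(c-P)\xi$ to its broker. The *bill* $T_i$ of agent $i$ is $e_i(w_i)$ plus all her charges. Then $\sum_iT_i=B$.

**Lemma 5 (Efficient chains).** *At $x$, every inner voter and broker has $\sigma=1$ in each of her chains. The levels of the two end links of a chain sum to 1. An end voter with strictly smaller weight than the other has level 0.*

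*Proof.* The weighted utility of a chain minus its cost is the sum, over its agents, of weighted utility minus charges. These summands are:

- for an end voter $i$: $(\nu\beta_i-P)\xi$;
- for an inner voter $i$: $(\beta_i(\nu+2\kappa)-P)\sigma-4\beta_i\kappa(\sigma-1)_+$;
- for a broker: $(\kappa+P-\nu)\sigma-4\kappa(\sigma-1)_+$.

In the last two cases, the coefficient of $\sigma$ lies strictly between 0 and $4\kappa$. So these summands are maximized exactly when $\sigma=1$. All summands can be maximized at once, by funding every other link fully, starting from an end voter of maximum weight. Hence $x$ maximizes each summand. The levels then alternate between some $\xi$ and $1-\xi$, and the number of links is even. ∎

The next lemma shows that no agent can run up a bill much larger than her budget, because the others can do without her.

**Lemma 6 (Agents are replaceable).** *For every agent $i$,*
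$$T_i\le B_i+\sum_{\text{chains containing }i}\Big(\mathrm{gap}+\frac{5\nu C}R\Big).$$

*Proof.* We build an objection for $N\setminus\{i\}$, keeping the prices fixed for accounting. Set the personal good and all links of $i$ to zero. In each chain containing $i$, move outwards from these links and fund the other links at levels $1,0,1,0,\dots$. Every other inner voter and broker still has $\sigma=1$. Then adjust the personal goods so that every agent other than $i$ has the same utility as at $x$. This is possible by (9).

The utility and charges from inner positions do not change. A broker's chain utility minus her charges depends only on $\sigma$, so her bill does not change either.

Now consider a voter $i'\ne i$ who is an end voter in $h\le C$ of the altered chains. Her chain utility changes by some $\tau$ with $|\tau|\le\nu h$. An interval of length $|\tau|$ contains at most $|\tau|/\kappa+1$ breakpoints of $e_{i'}$, so
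$$e_{i'}(w_{i'}-\tau)-e_{i'}(w_{i'})\le-\beta_{i'}\tau+|\tau|\Big(\frac{|\tau|}\kappa+1\Big)\frac\delta R\le-\beta_{i'}\tau+\frac{2\nu Ch}R.$$
Including her charges, her bill rises by at most $P-\nu\beta_{i'}+2\nu C/R$ for each of these $h$ chains. The quantities $P-\nu\beta_{i'}$ are non-negative, and for the two ends of a chain they sum to its gap.

So the new outcome costs at most $B-T_i+\sum(\mathrm{gap}+4\nu C/R)$, where the sum is over the chains containing $i$. Add $2\varepsilon'$ to the personal good of every agent other than $i$. This costs at most $\nu/R$ and raises each of their utilities by more than $\varepsilon'$. As $x$ is in the $\varepsilon$-core, the total cost must exceed $B-B_i$. The claim follows, since $i$ lies in at least one chain. ∎

**Lemma 7 (Equal weights).** *All voters of the same type have the same weight.*

*Proof.* We first show that their utilities are close. Let $i$ have type $v$. By Lemma 5, her utility from each chain exceeds her charges in it by at most $2\kappa$. Also $w_i\le e_i(w_i)$. So Lemma 6 gives
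$$u_i(x)\le T_i+2\kappa DR\le B_v+3\kappa DR+5\nu CD.$$
Since she does not block alone, $u_i(x)\ge B_v/(1+\delta)-\varepsilon'\ge B_v-6\kappa DR-\varepsilon'$. Thus utilities within a type differ by at most $9\kappa DR+5\nu CD+\varepsilon'<\nu R$.

Suppose the voters of type $v$ split into non-empty sets $I$ and $J$, with every weight in $I$ strictly above every weight in $J$. By convexity of $e_i$, every voter in $I$ has at least as much personal utility as every voter in $J$. They all get the same utility from inner positions.

For each arc leaving $v$, every ordered pair of distinct voters of type $v$ forms the ends of one chain. By Lemma 5, the total level of a voter's end links for this arc averages $|I|-1+2|J|$ over $I$, and $|J|-1$ over $J$. The difference is $R$. Since $v$ has an outgoing arc, the average utility in $I$ exceeds that in $J$ by at least $\nu R$. This is a contradiction. ∎

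*Proof of Theorem 5.* Write the common weight of type $v$ as $1+\delta y_v$, with $y_v\in[0,1]$. We show that $y$ satisfies (8).

All gaps are now zero. There are at most $|A|R^2$ chains, each with $2r+3$ agents. So the error terms in Lemma 6, summed over all agents, are at most $5\nu C|A|(2r+3)R\le\kappa R^2$. Since $\sum_i(T_i-B_i)=0$, we get $|\sum_{i\in S}(T_i-B_i)|\le\kappa R^2$ for every set $S$. In particular, the average bill of type $v$ is within $\kappa R$ of $B_v$.

The chains of an arc $(v',v)$ have price $\nu+\kappa y_{v'}$. By Lemma 5, the charges of the voters of type $v$ average
$$(R-1)\big(\operatorname{out}(v)(\nu+\kappa y_v)+r(\nu\operatorname{in}(v)+\kappa Y_v)\big).$$
Hence their average personal spending $e_i(w_i)$ is within $\kappa R$ of
$$Z+(R-1)\kappa\big(r(\tfrac12-Y_v)-\operatorname{out}(v)\,y_v\big).$$

If $Y_v>5/8$, this average is below $Z$, because $r/8\ge5$. Then some voter of type $v$ has $w_i<Z$. Her weight is 1, so $y_v=0$.

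If $Y_v<3/8$, the average is at least $Z+5(R-1)\kappa-\kappa R>Z+2\kappa R$, because $r/8-\operatorname{out}(v)\ge5$. Then some voter of type $v$ has $w_i>Z+\kappa R$. Her weight is $1+\delta$, so $y_v=1$.

Thus $y$ satisfies (8), and we computed it from $x^\circ$ in polynomial time. ∎

## 6 General Concave Utilities

On the hard side of the dichotomy, a good approximation is still available. We adjust spending according to Lindahl prices and average over time. Such averaging is a familiar relaxation of fixed-point problems (see Zhang et al., 2025).

**Theorem 6 (Approximate core).** *For arbitrary concave non-decreasing utilities with supergradient oracles, and $\varepsilon\in(0,\frac12]$, an allocation in the $\frac4{3(1-\varepsilon)}$-approximate core can be computed in time polynomial in the input size and $1/\varepsilon$.*

*Proof.* Let $B=1$, and extend each utility to $\mathbb R^m_{\ge0}$ by $u_i(x\wedge\mathrm{cap})$. In round $t$, take the multiplicative-weights distribution $w^t$ and put $x^t=(1-\varepsilon)w^t+(\varepsilon/m)\mathbf 1$. Let $a\ge0$ be a supergradient of $u_i$ at $x^t$. Set $p_i^t=a/\langle a,x^t\rangle$, or $p^t_i=0$ if $a=0$. Feed back the vector $P^t=\sum_iB_ip_i^t$.

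The entries of $P^t$ are at most $m/\varepsilon$, and $\langle P^t,w^t\rangle\le1/(1-\varepsilon)$. So after polynomially many rounds, the time averages $\bar p_i$ satisfy $\sum_iB_i\bar p_{ij}\le1+3\varepsilon$ for all $j$.

We claim that whenever $u_i(z)>0$,
$$\langle p_i^t,z\rangle\ge4\big(1-u_i(x^t)/u_i(z)\big).$$
This is trivial if $u_i(z)\le u_i(x^t)$. Otherwise $a\ne0$, and
$$0<u_i(z)-u_i(x^t)\le\langle a,x^t\rangle\big(\langle p_i^t,z\rangle-1\big).$$
By concavity, $\langle a,x^t\rangle\le u_i(x^t)$. So $\langle p_i^t,z\rangle\ge1/\theta$ for $\theta=u_i(x^t)/u_i(z)$, and $1/\theta\ge4(1-\theta)$.

Let $\bar x$ be the average of the $x^t$. Averaging the claim and using concavity gives $\langle\bar p_i,z\rangle\ge4(1-u_i(\bar x)/u_i(z))$. Suppose $|z|\le B(S)$ and $u_i(z)>\alpha u_i(\bar x)$ for all $i$ in a non-empty set $S$. Then
$$4(1-1/\alpha)B(S)<\sum_{i\in S}B_i\langle\bar p_i,z\rangle\le(1+3\varepsilon)B(S),$$
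so $\alpha<\frac4{3(1-\varepsilon)}$. Hence $\bar x\wedge\mathrm{cap}$ is the desired allocation. ∎

## 7 Conclusion

The convex program of Kroer and Peters is the linear case of a program that computes the core for all complementary public goods. Unless PPAD is solvable in polynomial time, no further piecewise-linear interaction can be added to the classes of Definition 2.

Several questions remain open. Can the running time in Theorem 4 be made polynomial in $\log(1/\varepsilon)$? Our reduction uses stocks to reach an arbitrary kink of $g$, and it uses the kink itself to create perfect competition. We do not know the complexity for every $g$ when stocks are forbidden, or for smooth substitutes. Finally, we have not optimized the constant in Theorem 6, and the best factor achievable in polynomial time for general concave utilities is unknown.
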